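# Beyond Series-Parallel: A Kleene Theorem and a Completeness Theorem for Pomset Languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kleene theorems and completeness theorems known for Concurrent Kleene Algebra concern series-parallel pomsets, in which running threads cannot signal to one another. We remove this restriction. We let Kleene algebra act on several threads at once, with fork and join as constants, and interpret expressions as sets of arbitrary finite pomsets.

Our Kleene theorem says that a pomset language is recognisable and of bounded cut exactly when it is denoted by an expression whose loops satisfy a decidable connectivity condition. A stronger condition gives exactly the languages of safe Petri nets. Our completeness theorem says that finitely many axiom schemes prove every true inclusion into an expression of the first kind. With the exchange law added, they prove every true inclusion up to subsumption into an expression of the second kind. In particular, they axiomatise pomset-language equivalence of safe Petri nets, with and without subsumption.

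## 1 Introduction

Concurrent Kleene Algebra (CKA) was proposed by Hoare, Möller, Struth and Wehrman [11] to do for concurrent programs what Kleene algebra does for sequential ones. The sequential theory rests on two results. By Kleene's theorem, expressions describe all finite-state behaviours. By Kozen's theorem [15], a few axioms prove all true inclusions between them. Kappé, Brunet, Luttik, Silva and Zanasi [13] used derivatives to obtain a Kleene theorem for series-rational expressions, and asked about completeness, the exchange law and the relation with safe Petri nets. Completeness for these expressions is known both without the exchange law [18] and with it [14, 19].

All of these results concern series-parallel pomsets, that is, pomsets without an induced N [8, 9]. An N appears as soon as one thread signals to another and both carry on. Pipelines, message passing and general safe nets are therefore out of reach.

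We prove both theorems without this limitation. Our expressions have several input and output *wires*, along which causality is passed. We define *connected* and *synchronised* expressions by conditions on their loops. Every series-rational expression is synchronised, and every synchronised expression is connected. Our results are as follows.

- **Kleene theorem** (Theorems 5.3 and 5.4). Connected expressions denote exactly the recognisable pomset languages of bounded cut. These include all MSO-definable languages of bounded cut, and their width may be unbounded. Synchronised expressions denote exactly the languages of safe nets.
- **Completeness** (Theorem 4.8). For any $e$ and any connected $f$, our axioms prove $e\le f$ whenever the languages are included. For synchronised $f$, one more axiom gives the same result for subsumption-closed languages.

Kleene theorems beyond the series-parallel case exist for Mazurkiewicz traces [23] and message sequence charts [7], where a fixed architecture determines the order, and for interval orders [5]. We know of no earlier complete axiomatisation for the pomset languages of safe nets. The difficulty is that two expressions may produce the same pomset using different wires and listing its events in a different order. We handle the wires by a simulation that can be carried out inside the algebra, and the order by derivatives.

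The conditions on $f$ are needed. No effective proof system is complete for arbitrary $f$, and under subsumption none is complete even for connected $f$ (Proposition 4.10).

Section 2 fixes the syntax, semantics and axioms, and Section 3 introduces the automata. Section 4 translates expressions to automata and derives completeness, and Section 5 gives the converse translation. Section 6 compares our results with earlier work, and Section 7 lists open questions. Two routine lemmas are proved in Appendix A.

## 2 Preliminaries

We fix a finite alphabet $\Sigma$ and write $[n]=\{1,\dots,n\}$. Composition is written from left to right.

### 2.1 Pomsets

We use Mimram's posets with interfaces [22], with labels added.

**Definition 2.1.** An *open pomset* $U:m\to n$ is a finite strict order on the disjoint union of $m$ *inputs*, a set of $\Sigma$-labelled *events*, and $n$ *outputs*, in which inputs are minimal and outputs are maximal. It is taken up to isomorphisms fixing inputs and outputs. A *pomset* is an open pomset $0\to0$.

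The composite $U\cdot V$ identifies the outputs of $U$ with the inputs of $V$, closes transitively, and deletes the identified points. The tensor $U\otimes V$ places $U$ and $V$ side by side. We write $U\sqsubseteq V$ (*subsumption* [8]) if $U$ arises from $V$ by adding order. Both operations are monotone for $\sqsubseteq$. The downward closure of a set $\mathcal U$ is written $\mathcal U{\downarrow}$.

A *wiring* is an open pomset without events, that is, a relation between $[m]$ and $[n]$. A *step* has exactly one event, and a *slice* is a wiring or a step. We write $1_n$ for the identity, $\Delta_m:m\to2m$ for the wiring that copies, and $\nabla_n:2n\to n$ for the wiring that merges. For a wiring $R:m\to n$, let $\mathsf{tap}_R=\Delta_m\cdot(1_m\otimes R)$. Subsets of $[m]$ are also read as wirings $m\to1$ or $1\to m$.

Let $W(U)$ be the order of $U$ between inputs and outputs. For an event $x$, let $S_x$ be the set of inputs below $x$ and $T_x$ the set of outputs above $x$. In a product $U_1\cdots U_k$, an event $x$ of $U_i$ precedes an event $y$ of $U_j$, where $i<j$, exactly when

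$$T_x\,W(U_{i+1})\cdots W(U_{j-1})\cap S_y\ne\emptyset.\tag{1}$$

A *component* of $U$ is a connected component of the comparability graph on its events. The *shape* of a component $C$ is $\{(S_x,T_x):x\in C\}$. The *profile* of $U$ records its type, $W(U)$, the set of shapes of its components, and whether there is exactly one component. Each type has finitely many profiles.

**Lemma 2.2.** The profiles of $U\cdot V$ and $U\otimes V$ are computable from those of $U$ and $V$. If $U_1,\dots,U_4$ all have events, their profiles determine whether all events of $U_2$ and $U_3$ lie in one component of $U_1U_2U_3U_4$.

*Proof.* See Appendix A. ∎

**Definition 2.3.** A *down-set* is a set of events that contains every event below one of its members. The *cut* of a down-set $D$ is the number of distinct non-empty sets of events $\{y\notin D:x<y\}$, for $x\in D$. A *schedule* is a linear extension of the order on events, and its cut is the largest cut of an initial segment. A pomset language has *bounded cut* if, for some $c$, each member has a schedule of cut at most $c$.

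Restricting a schedule to a subset of the events does not increase its cut.

### 2.2 Expressions

**Definition 2.4.** *Expressions* are the well-typed terms of the grammar

$$e,f::=0\mid 1_n\mid a\in\Sigma\mid\mathsf{swap}\mid\mathsf{fork}\mid\mathsf{join}\mid\mathsf{start}\mid\mathsf{stop}\mid e+f\mid e\cdot f\mid e\otimes f\mid e^*.$$

An expression $e:m\to n$ denotes a set $[\![e]\!]$ of open pomsets $m\to n$.

- The letter $a:1\to1$ denotes one event, lying between the input and the output.
- The constants $\mathsf{fork}:1\to2$, $\mathsf{join}:2\to1$, $\mathsf{start}:0\to1$ and $\mathsf{stop}:1\to0$ denote the full relations, and $\mathsf{swap}:2\to2$ denotes the transposition.
- We interpret $0$ as $\emptyset$, $+$ as union, and $\cdot$ and $\otimes$ pointwise. For $e:n\to n$ we put $[\![e^*]\!]=\bigcup_k[\![e]\!]^k$.

A language of the form $[\![e]\!]$ is *rational*.

For $U:n\to n$, let $U^{\mathbb Z}$ be the poset of events of the product $\cdots U\cdot U\cdot U\cdots$. Call $U$ *cohesive* if the comparability graph of $U^{\mathbb Z}$ is connected. Call $U$ *synchronised* if every event of $U^{\mathbb Z}$ is incomparable with only finitely many others. Wirings count as both. If $U$ is synchronised, any two events of $U^{\mathbb Z}$ are comparable with a common event, so $U$ is cohesive. We say that $U$ and $V$ *commute* if the identity on their events is an isomorphism between $U\cdot V$ and $V\cdot U$.

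**Definition 2.5.** A loop $h^*$ is *cohesive* (or *synchronised*) if every member of $[\![h^*]\!]$ is. It is *parallel* if $h$ is a power $g^p=g\cdots g$ with $p\ge1$, where every member of $[\![g]\!]$ has exactly one component and any two members, equal or not, commute.

An expression is *connected* if each of its loops is cohesive or parallel. It is *synchronised* if each of its loops is synchronised.

These conditions are decidable (Appendix A).

For example, suppose that one person washes plates and another dries them. Let $\mathsf{pass}:2\to2$ be the wiring $\{(1,1),(1,2),(2,2)\}$. The loop

$$\big((\mathsf{wash}\otimes1_1)\cdot\mathsf{pass}\cdot(1_1\otimes\mathsf{dry})\big)^*$$

is cohesive. It is not synchronised, since the washer may run arbitrarily far ahead. Three rounds already contain an N. The loop $(\mathsf{wash}\otimes\mathsf{dry})^*$ is not connected: it forces two unrelated threads to perform equally many actions.

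Series-rational expressions embed at type $1\to1$ by $e\parallel f=\mathsf{fork}\cdot(e\otimes f)\cdot\mathsf{join}$. They are synchronised, because each event lies between the input and the output. The parallel star of a pomset language is its Kleene star at type $0\to0$.

### 2.3 Axioms

**Definition 2.6.** Write $e\le f$ for $e+f=f$. We write $\vdash$ for derivability from the following schemes.

- **(K)** Kozen's axioms at all types [15, 16]: the idempotent semiring laws, $1+ee^*=e^*=1+e^*e$, and the rules $ef\le f\Rightarrow e^*f\le f$ and $fe\le f\Rightarrow fe^*\le f$.
- **(M)** The laws of a strict symmetric monoidal category with symmetry generated by $\mathsf{swap}$, together with
$$(e+f)\otimes g=e\otimes g+f\otimes g,\qquad 0\otimes g=0,\qquad e^*\otimes1_n=(e\otimes1_n)^*.$$
- **(B)** $(\mathsf{join},\mathsf{start})$ is a commutative monoid, $(\mathsf{fork},\mathsf{stop})$ is a commutative comonoid, $\mathsf{fork}$ and $\mathsf{stop}$ are monoid homomorphisms, and $\mathsf{fork}\cdot\mathsf{join}=1_1$.
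- **(T)** $a=a\parallel1_1$ for $a\in\Sigma$.

We write $\vdash_X$ for derivability with the further axiom

- **(X)** $\mathsf{join}\cdot\mathsf{fork}\le1_2$.

Axioms (B) and (T) are Mimram's [22]. Unfolding $\parallel$ shows that (X) yields the exchange law $(e\parallel f)\cdot(g\parallel h)\le eg\parallel fh$.

The axioms are sound: $\vdash e\le f$ implies $[\![e]\!]\subseteq[\![f]\!]$, and $\vdash_Xe\le f$ implies $[\![e]\!]\subseteq[\![f]\!]{\downarrow}$. Indeed, the laws without $0$, $+$ and $*$ hold for open pomsets, and the operations on languages preserve unions and respect downward closure.

The next lemma allows us to use slices as expressions.

**Lemma 2.7.** Every slice is denoted by an expression without $0$, $+$ and $*$. If two such expressions denote slices $U$ and $V$, then $U=V$ implies $\vdash U=V$, and $U\sqsubseteq V$ implies $\vdash_XU\le V$.

*Proof.* See Appendix A. ∎

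## 3 Wire Automata

A *word* $v:m\to n$ is a composable sequence of slices, where identities are read as the empty word. Its *value* $\langle v\rangle$ is their composite, and its *arity* is the largest interface occurring in it. A word lists its events in a schedule, its *reading order*.

**Definition 3.1.** A *wire automaton* of type $m\to n$ is a finite non-deterministic automaton whose states have arities and whose transitions are labelled by slices of the matching type. Initial states have arity $m$ and final states have arity $n$. The word languages of wire automata are called *regular*.

A set $\mathcal U$ of open pomsets $m\to n$ is *recognisable* if, for every $d$, the words of arity at most $d$ with value in $\mathcal U$ form a regular language.

For fixed $d$, the order of $\langle v\rangle$ is MSO-definable in $v$. By Büchi's theorem, every MSO-definable pomset language is therefore recognisable.

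An expression is *flat* if it is built from slices using $0$, $+$, $\cdot$ and $*$. A flat $e$ defines a regular language $L(e)$, whose set of values is $[\![e]\!]$. We use two known facts.

- If $L(e)\subseteq L(f)$, then (K) proves $e\le f$. This is Kozen's theorem [15] in its typed form [25].
- Typed matrices again satisfy (K), and the entries of the star of a transition matrix define the languages of paths [15, 16].

We may therefore use regular languages as expressions.

**Lemma 3.2.** Every expression is provably equal to a flat one, which is connected (or synchronised) if the original is.

*Proof.* Replace $e\otimes f$ by $(e\otimes1)\cdot(1\otimes f)$. By (M), the operation $-\otimes1_n$ commutes with $0$, $+$, $\cdot$ and $*$. So does $1_n\otimes-$, which is its conjugate by a symmetry. Both operations send slices to slices and preserve the conditions on loops. ∎

**Lemma 3.3.** The reading order of a word of arity at most $d$ has cut less than $2^d$. A recognisable pomset language is rational if and only if it has bounded cut.

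*Proof.* At any position of a word, the later successors of an earlier event are determined by the wires above it. This gives the first claim and, with Lemma 3.2, shows that rational pomset languages have bounded cut.

For the converse, it suffices to turn a schedule of cut at most $c$ into a word of arity at most $c$. After each initial segment, use one wire for each non-empty successor set $Z$. The step for the next event $y$ puts $y$ above the wires $Z\ni y$, connects $Z$ to $Z\setminus\{y\}$, and puts $y$ below the wire for its own successor set. We omit empty sets and close transitively. Every relation $x<y$ is then realised. No other is, because an event below the wire $Z$ precedes all members of $Z$. ∎

### 3.1 Rewiring

We first show that the axioms can compare words that list the same events in the same order, however differently they use their wires. To treat both systems together, let $\trianglelefteq$ mean $=$ for $\vdash$ and $\sqsubseteq$ for $\vdash_X$. Write $u\preceq v$ if $\langle u\rangle\trianglelefteq\langle v\rangle$ holds by the bijection that matches events in reading order.

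**Lemma 3.4.** Let $L:m\to n$ be regular and $d\in\mathbb N$. The set $K$ of words $u$ of arity at most $d$ such that $u\preceq v$ for some $v\in L$ is regular, and $K\le L$ is provable.

*Proof.* Fix an automaton for $L$, and let $d'\ge d$ bound its arities. We build a new automaton. Its states are triples $(q,\alpha,\beta)$, where $q$ is an old state of arity $l$, and $\alpha:y\to k$ and $\beta:y\to l$ are wirings with $k\le d$ and $y\le4^{d'}$.

There is a transition from $(q,\alpha,\beta)$ to $(q',\alpha',\beta')$, labelled by a triple of slices $(s,z,t)$, when

$$\alpha\cdot s\trianglelefteq z\cdot\alpha',\qquad z\cdot\beta'=\beta\cdot t,\tag{2}$$

and either $t$ labels a transition from $q$ to $q'$, or $t$ is an identity and $q=q'$. A state is initial if $q$ is initial and $\alpha=\beta=1_m$. It is final if $q$ is final and $\alpha\trianglelefteq\beta$.

*The first labels spell exactly $K$.* Suppose an accepting path spells $u$ with its first labels and $v\in L$ with its third. Composing the relations (2) gives $u\preceq v$.

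Conversely, let $u\preceq v\in L$. Insert identities so that $u=s_1\cdots s_\ell$ and $v=t_1\cdots t_\ell$ have their events at the same positions. Let $x$ be an input or an event of the first $p$ slices. Its *class* at $p$ is the pair $(A,B)$ of the sets of outputs above $x$ in $\langle s_1\cdots s_p\rangle$ and in $\langle t_1\cdots t_p\rangle$. Take one wire for each class that occurs at $p$. Let $\alpha_p$ relate $(A,B)$ to the members of $A$, and let $\beta_p$ relate it to the members of $B$. Then $\alpha_0=\beta_0=1_m$, and $\alpha_\ell\trianglelefteq\beta_\ell$ because $u\preceq v$.

Let $z_p$ connect $(A,B)$ to $(A\,W(s_p),\,B\,W(t_p))$. If there is an event $x$ at position $p$, put it below its own class and above those $(A,B)$ for which $B$ contains an input below $x$ in $t_p$. Then close transitively.

By construction, $z_p\beta_p=\beta_{p-1}t_p$. Each class belongs to an actual input or event, and $u\preceq v$. Hence every class below $x$ in $z_p$ is below $x$ in $\alpha_{p-1}s_p$, and conversely when $\trianglelefteq$ is equality. It follows that the transitive closure adds nothing to $W(z_p\alpha_p)$, which therefore equals $W(\alpha_{p-1}s_p)$. The outputs above $x$ agree as well. Thus (2) holds, and $u$ is accepted.

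*The inequality is provable.* Let $\mathbf U,\mathbf Z,\mathbf V$ be the transition matrices formed from the first, second and third labels. Let $\mathbf A,\mathbf B$ be the diagonal matrices of the wirings $\alpha,\beta$. By (2) and Lemma 2.7, we can prove $\mathbf{AU}\le\mathbf{ZA}$ and $\mathbf{ZB}\le\mathbf{BV}$. The two induction rules give $\mathbf{AU}^*\le\mathbf Z^*\mathbf A$ and $\mathbf Z^*\mathbf B\le\mathbf{BV}^*$. For an initial state $i$ and a final state $j$, we obtain

$$\mathbf U^*_{ij}\le\mathbf Z^*_{ij}\cdot\alpha_j\le\mathbf Z^*_{ij}\cdot\beta_j\le\mathbf V^*_{ij}\le L.$$

Summing over $i$ and $j$ gives $K\le L$. ∎

## 4 Expressions to automata

We now translate an expression into an automaton that can read its pomsets along other schedules, and we justify the translation inside the algebra. Until Section 4.4, Lemma 3.4 is used only for $\vdash$.

For a regular $L$ and words $g,g'$ over its slices, write $g\approx g'$ if their values have the same profile and $ugw\in L\Leftrightarrow ug'w\in L$ for all $u,w$. By Lemma 2.2 this is a congruence of finite index, so its classes $[g]$ are regular.

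### 4.1 Moving one event

A minimal event can be performed first, provided that its output is carried on a spare wire until it is needed.

**Lemma 4.1.** Let $K$ and $L$ be regular. Suppose that every $u\in K$ has an event, and has the same value as some $v\in L$, by an isomorphism that respects the reading order on all events except the first event of $u$. Then $\vdash K\le L$.

*Proof.* Consider $gth\in L$, where $t$ is a step whose event $x$ has no event below it. Let $a$ be the label of $x$, and let $S$ be the set of inputs of $t$ below $x$. By Lemma 2.7, $t=\mathsf{tap}_S\cdot(1\otimes a)\cdot J$ for a wiring $J$. Let $S'$ be the set of inputs of $g$ that are below some member of $S$.

No event of $g$ is below a member of $S$, and the same holds for every $g'\approx g$. So the words $\mathsf{tap}_{S'}\cdot(g'\otimes1)$ and $g'\cdot\mathsf{tap}_S$ have the same value and reading order. Using (M) and then Lemma 3.4, we derive

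$$\begin{aligned}\mathsf{tap}_{S'}\cdot(1\otimes a)\cdot([g]\otimes1)\cdot J\cdot[h]&=\mathsf{tap}_{S'}\cdot([g]\otimes1)\cdot(1\otimes a)\cdot J\cdot[h]\\&\le[g]\cdot t\cdot[h]\le L.\end{aligned}$$

The language on the left contains a word with value $\langle gth\rangle$ that reads $x$ first and the other events in their old order. Only finitely many such languages arise. Their sum is provably above $K$, again by Lemma 3.4. ∎

### 4.2 Derivatives

A *block* of a set $D$ of events of $v$ is a maximal subset of $D$ that is consecutive in the reading order. A schedule has *rank* at most $r$ in $v$ if each of its initial segments has at most $r$ blocks.

Fix a regular $L$. Multiplying each run of wirings into an adjacent step, or into a single wiring if there is no step, is a finite-state transduction that preserves values and reading orders. By Lemma 3.4, it changes $L$ only up to provable equality. We may thus assume that $L=L_0\cup L_1$, where $L_0$ is a finite set of wirings and $L_1$ consists of non-empty words of steps. In this subsection, $\approx$ refers to $L_1$.

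Let $v=t_1\cdots t_\ell\in L_1$, with events $E=[\ell]$. Composing the steps without deleting interfaces gives a partial order $\le$ on the events and the *wire points*. The wire points at position $p$, for $0\le p\le\ell$, form the interface between $t_p$ and $t_{p+1}$. For a down-set $D$, put

$$\partial D=\{p\in\{0\}\cup D:p+1\notin D\}.$$

For down-sets $D\subseteq D'$, define an open pomset $v[D,D']$ as follows. Its inputs are the wire points at positions in $\partial D$, its events are $D'\setminus D$, and its outputs are copies of the wire points at positions in $\partial D'$. Interfaces are listed by position. An input or event $\xi$ is below another event or an output $\eta$ when $\xi\le\eta$. In particular, $v[\emptyset,E]=\langle v\rangle$.

**Lemma 4.2.** For down-sets $D\subseteq D'\subseteq D''$, we have $v[D,D']\cdot v[D',D'']=v[D,D'']$.

*Proof.* Every relation on the left holds on the right, and no event of $D''\setminus D'$ is below an event of $D'$. It remains to consider $\xi\le\eta$, where $\xi$ is an input or event of the first factor and $\eta$ is an event or output of the second.

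Let $p$ be the position of $\xi$, where an event $x$ has position $x$. Let $p'$ be the least element of $\partial D'$ with $p'\ge p$. Then $p+1,\dots,p'$ all belong to $D'$. Hence $\eta$ is either an event after $p'$ or a wire point at a position at least $p'$. A chain from $\xi$ to $\eta$ therefore passes through a wire point at $p'$. ∎

Write $v=b_0g_0b_1g_1\cdots b_kg_k$, where the $b_j$ consist of steps in $D$, the *gaps* $g_j$ consist of steps outside $D$, and only $b_0$ and $g_k$ may be empty. Then $\partial D$ consists of the right ends of $b_0,\dots,b_k$. What remains after performing $D$ is the word

$$v/D=(g_0\otimes1)\cdot J_1\cdot(g_1\otimes1)\cdots J_k\cdot g_k.$$

The identity beside $g_j$ carries the wires at the right ends of $b_{j+1},\dots,b_k$. The wiring $J_j$ applies $W(\langle b_j\rangle)$ to the outputs of $g_{j-1}$, merges the result with the wires carried for $b_j$, and passes on the rest. Thus $v/D$ has value $v[D,E]$, and reads its events in the same order as $v$.

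**Definition 4.3.** The *derivative* $\delta(v,D)$ is the regular language obtained from $v/D$ by replacing each gap $g_j$ with its class $[g_j]$.

**Lemma 4.4.** If $D$ and $D'=D\cup\{x\}$ are distinct down-sets, then $\vdash v[D,D']\cdot\delta(v,D')\le\delta(v,D)$.

*Proof.* A member of $\delta(v,D')$ has the form $v'/D'$, where $v'\in L_1$ arises from $v$ by replacing the gaps of $D'$ with equivalent words. We identify $D'$ with the retained steps.

Equivalent gaps have the same relation $W$ and the same set of outputs lying above some event, and they are both empty or both non-empty. So the replacement preserves the order among the retained events, their adjacent wire points and the inputs. It also puts no event of a gap below an event of $D'$. Consequently $D$ and $D'$ are down-sets of $v'$, and $v'[D,D']=v[D,D']$.

Since $\approx$ is a congruence, the gaps of $D$ in $v'$ are equivalent to those in $v$. Hence $v'/D\in\delta(v,D)$. By Lemma 4.2, the words $v[D,D']\cdot(v'/D')$ and $v'/D$ have the same value, and their reading orders differ only on $x$. Now apply Lemma 4.1. ∎

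**Theorem 4.5.** For every regular $L$ and every $r$, there is a regular $L^{(r)}$ with $\vdash L^{(r)}\le L$ and the following property. If a schedule has rank at most $r$ in some $v\in L$, then $L^{(r)}$ contains a word with value $\langle v\rangle$ whose reading order is that schedule.

*Proof.* Take as states the derivatives $\delta(v,D)$ for which $D$ has at most $r$ blocks. There are finitely many, since each is determined by boundedly many classes and wirings of bounded arity. Take the transitions from $\delta(v,D)$ to $\delta(v,D')$, labelled $v[D,D']$, as in Lemma 4.4. The initial states are $\delta(v,\emptyset)=[v]\subseteq L$, and the final state is $\delta(v,E)=1_n$. Let $L^{(r)}$ consist of the accepted words together with $L_0$.

Let $\mathbf M$ be the transition matrix and $\boldsymbol\delta$ the vector of states. Lemma 4.4 proves $\mathbf M\boldsymbol\delta\le\boldsymbol\delta$, whence $\mathbf M^*\boldsymbol\delta\le\boldsymbol\delta$ and $\vdash L^{(r)}\le L$. The initial segments of a schedule of rank at most $r$ trace an accepting path. By Lemma 4.2, its label has value $\langle v\rangle$. ∎

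### 4.3 Bounding the rank

The conditions on loops prevent a down-set from splitting many iterations.

**Lemma 4.6.** Let $h:n\to n$, and consider a product $G_1\cdots G_\ell$ of members of $[\![h^*]\!]$.

1. Let $h^*$ be cohesive, and let $D$ be a down-set of cut at most $c$. If every $G_i$ has an event in $D$ and an event outside $D$, then $\ell$ is bounded in terms of $n$ and $c$.
2. Let $h^*$ be synchronised. If $\ell$ is large enough in terms of $n$, then for some $i<j$ every event of $G_i$ precedes every event of $G_j$.

*Proof.* For the first claim, call a pair of comparable events *split* if exactly one of them is in $D$. Colour each pair $i<j$ with the following data about $G_i\cdots G_{j-1}$:

- its relation $W$;
- the set of pairs $(S_x,T_x)$ of its events in $D$, and the corresponding set for its events outside $D$;
- whether it contains a split pair.

If $\ell$ is large, Ramsey's theorem gives consecutive factors $H_1,\dots,H_{3c+3}\in[\![h^*]\!]$ of one colour, with $WW=W$.

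Repeat the part of $D$ in $H_1$ periodically in $H_1^{\mathbb Z}$. This poset is connected and has events of both kinds, so it contains a split pair. If the pair lies in one copy, then every $H_i$ contains a split pair. Otherwise, by (1) and $WW=W$, we may take the two copies at distance $j\in\{1,2\}$. There is then a split pair between $H_i$ and $H_{i+j}$ for every $i$.

In both cases, each of the $c+1$ triples $H_{3i-2}H_{3i-1}H_{3i}$ contains a split pair $x_i<y_i$. Since $D$ is a down-set, $x_i\in D$ and $y_i\notin D$. For $i<j$, the event $y_i$ is above $x_i$ but not above $x_j$. So $D$ has cut at least $c+1$, a contradiction.

For the second claim, the same colouring with $D=\emptyset$ gives $H_1,H_2,H_3$. As $H_1$ is synchronised and $WW=W$, we have $T_xW\cap S_y\ne\emptyset$ for all its events $x,y$. By (1), every event of $H_1$ precedes every event of $H_3$. ∎

**Lemma 4.7.** Let $f$ be flat.

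1. If $f$ is connected, then for every $c$ there is an $r$ such that each schedule of cut at most $c$ of any $U\in[\![f]\!]$ has rank at most $r$ in some $v\in L(f)$ with value $U$.
2. If $f$ is synchronised, then one $r$ serves all schedules, and the antichains of events in members of $[\![f]\!]$ have bounded size.

*Proof.* We use induction on $f$. The cases of $0$, slices and sums are immediate. For a product, restrict the schedule to the two factors and add the bounds.

*Cohesive and synchronised loops $h^*$.* Write $U=U_1\cdots U_s$ with $U_i\in[\![h]\!]$. By induction, choose a word for each $U_i$ in which the restricted schedule has rank at most $r$, and concatenate these words.

Let $D$ be an initial segment. Divide $U_1\cdots U_s$ greedily into shortest groups of factors having events both in and outside $D$, followed by a remainder. By Lemma 4.6, the number of groups is at most some fixed $\ell$. In the synchronised case this needs no bound on the cut, because an event outside $D$ cannot precede an event in $D$. Within a group, all events before the last factor lie on the same side of $D$. So $D$ has at most $(\ell+1)(r+1)$ blocks.

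In the synchronised case, Lemma 4.6(2) also shows that an antichain meets boundedly many $U_i$. Its size is then bounded by induction.

*Parallel loops $(g^p)^*$.* Write $U=U_1\cdots U_s$ with $U_i\in[\![g]\!]$ and $p\mid s$. The factors commute, so there is no order between different factors, and we may sort them by their first event in the schedule. Choose their words by induction.

The factors that meet an initial segment $D$ now form a prefix of the sequence. A factor that lies only partly in $D$ has one component, so it contains a split pair. It therefore contributes a non-empty successor set contained in that factor, and there can be at most $c$ such factors. Hence $D$ has at most $cr+c+1$ blocks. ∎

### 4.4 Completeness

**Theorem 4.8.** Let $e$ and $f$ be expressions of the same type.

1. If $f$ is connected, then $[\![f]\!]$ is recognisable, and $\vdash e\le f$ if and only if $[\![e]\!]\subseteq[\![f]\!]$.
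2. If $f$ is synchronised, then $\vdash_Xe\le f$ if and only if $[\![e]\!]{\downarrow}\subseteq[\![f]\!]{\downarrow}$.

*Proof.* Soundness was noted in Section 2.3. By Lemma 3.2, assume that $e$ and $f$ are flat, and let $L=L(f)$. Fix $d$.

For the first claim, take $r$ from Lemma 4.7(1) for $c=2^d$. Let $u$ be a word of arity at most $d$ with $\langle u\rangle\in[\![f]\!]$. By Lemma 3.3, its reading order has cut less than $c$, and so it has rank at most $r$ in some word of $L$ with the same value. By Theorem 4.5, $u\preceq v$ for some $v\in L^{(r)}$. Conversely, all values of $L^{(r)}$ lie in $[\![f]\!]$, by soundness.

By Lemma 3.4, the set $K$ of words of arity at most $d$ with value in $[\![f]\!]$ is therefore regular, and $\vdash K\le L^{(r)}\le f$. This proves recognisability. If $[\![e]\!]\subseteq[\![f]\!]$ and $d$ bounds the arities in $e$, then $L(e)\subseteq K$, and so $\vdash e\le f$.

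For the second claim, take $r$ from Lemma 4.7(2). For $u\in L(e)$, choose $V\in[\![f]\!]$ with $\langle u\rangle\sqsubseteq V$. The reading order of $u$ is also a schedule of $V$. As before, some word of $L^{(r)}$ has value $V$ and this reading order. Lemma 3.4, now for $\vdash_X$, gives $\vdash_Xe\le L^{(r)}\le f$. ∎

**Corollary 4.9.** Both inclusion problems of Theorem 4.8 are decidable.

*Proof.* Proofs can be enumerated. So can counterexamples, because the members of a rational language with a given number of events form a finite computable set. ∎

The hypothesis of the first claim cannot be dropped, and that of the second cannot be weakened to connectedness.

**Proposition 4.10.** Let $|\Sigma|\ge4$. The true inclusions $[\![e]\!]\subseteq[\![f]\!]$ are not recursively enumerable. Neither are the true inclusions $[\![e]\!]{\downarrow}\subseteq[\![f]\!]{\downarrow}$ with $e$ synchronised and $f$ connected.

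*Proof.* Since counterexamples can be enumerated, it suffices to prove undecidability. It is undecidable whether a rational relation $\rho\subseteq\{a,b\}^*\times\{a',b'\}^*$ is universal [6]. Take a regular expression for $\rho$ over these four letters.

Obtain $f$ by replacing each unprimed $x$ with $x\otimes1_1$ and each primed $x'$ with $1_1\otimes x'$. Then $\rho$ is universal exactly when $[\![(a+b)^*\otimes(a'+b')^*]\!]\subseteq[\![f]\!]$.

For the second claim, replace $x$ with $(x\otimes1_1)\cdot\mathsf{pass}$ instead, and close both wires with $\mathsf{start}$ and $\mathsf{stop}$. Each value consists of two chains, with further order only from the first chain to the second. Every loop is cohesive, because an event on the first wire precedes all events read later on the second. Let $e=\mathsf{start}\cdot(a+b)^*\cdot(a'+b')^*\cdot\mathsf{stop}$. Then $[\![e]\!]\subseteq[\![f]\!]{\downarrow}$ exactly when $\rho$ is universal. ∎

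In the true instances of the first reduction, $[\![f]\!]$ is recognisable. So the hypothesis must concern the expression $f$, and cannot be replaced by recognisability of its language.

## 5 Automata to expressions

State elimination turns a wire automaton into an expression, but generally not into a connected one. We proceed in two steps instead. We cover all words of bounded arity by one connected expression, and we then cut this expression down to the required language.

### 5.1 Filtering

Let $\mathcal P_d$ be the category of values of words of arity at most $d$. A *finite congruence* on $\mathcal P_d$ is an equivalence with finitely many classes that respects types and composition. Equality of profiles is an example.

**Lemma 5.1.** Let $f$ be flat and connected, with arities at most $d$, and let $\kappa$ be a class of a finite congruence on $\mathcal P_d$. Then $[\![f]\!]\cap\kappa$ is denoted by a flat connected expression $f_\kappa$.

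*Proof.* We use induction on $f$. The cases of $0$, slices and sums are immediate. For a product $g\cdot h$, sum $g_\lambda\cdot h_\mu$ over all $\lambda\mu=\kappa$.

For a cohesive loop $h^*:n\to n$, take a regular expression for the sequences of classes of type $n\to n$ whose product is $\kappa$, and substitute $h_\lambda$ for each class $\lambda$. Every new loop denotes a subset of $[\![h^*]\!]$, so it is cohesive.

For a parallel loop $(g^p)^*:n\to n$, list the classes of this type as $\lambda_1,\dots,\lambda_s$. Choose a positive multiple $q$ of $p$ such that $\lambda_j^{2q}=\lambda_j^q$ for all $j$. By commutation, $[\![(g^p)^*]\!]$ is the union of the languages

$$[\![g_{\lambda_1}^{n_1}\cdots g_{\lambda_s}^{n_s}]\!]\quad\text{with}\quad p\mid n_1+\dots+n_s.$$

Each of these lies in one class. Neither that class nor the divisibility changes when an exponent $n_j\ge q$ is increased by $q$. So $f_\kappa$ can be taken to be a finite sum of products of factors $g_{\lambda_j}^k$ with $k<q$, and $g_{\lambda_j}^k\cdot(g_{\lambda_j}^q)^*$ with $q\le k<2q$. The new loops are parallel. ∎

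### 5.2 Covering

We argue by induction on the cut. At a position where one component already attains the largest possible cut, every relation crossing that position must be tied to this component. That will make our loops cohesive.

**Lemma 5.2.** For all $d$ and $m,n\le d$, some connected expression denotes a superset of $\mathcal P_d(m,n)$.

*Proof.* All words to be covered have arity at most $d$, and the cut of a word means the cut of its reading order. For a set $C$ of events of $v$, obtain $v|C$ by replacing each step $t$ whose event is outside $C$ with the wiring $W(t)$. Its value is $\langle v\rangle$ with the other events deleted.

Call $v$ *$c$-light* if $v|C$ has cut less than $c$ for every component $C$ of $\langle v\rangle$. We construct connected expressions $e_c$, one for each type, that cover the values of all $c$-light words. By Lemma 3.3, $c=2^d$ then suffices. The $0$-light words have no events, so let $e_0$ be the sum of all wirings. Suppose that $e_c$ has been constructed.

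*Words with one component.* We first find a connected $f$ covering the words $v$ that have exactly one component and cut at most $c$. If $c=0$, such a word has a single event, and we take the sum of all steps.

Let $c\ge1$. Factor $v=H_1\cdots H_s\cdot v'$ by repeatedly removing the shortest prefix that is not $c$-light. Then $v'$ is $c$-light, and each $H_i$ is a $c$-light word followed by one slice. Moreover, $H_i$ has a component $C_i$ and a position $p_i$ such that $c$ events of $C_i$ before $p_i$ have distinct non-empty sets of successors in $C_i$ after $p_i$.

In $v$, the successor sets of these $c$ events after $p_i$ remain distinct and non-empty. Since $v$ has cut at most $c$, no other non-empty successor set occurs at $p_i$. This gives:

> $(\dagger)$ If $x<y$ in $\langle v\rangle$, with $x$ before $p_i$ and $y$ after $p_i$, then $x$ is below an event of $C_i$, and $y$ is above an event of $C_i$.

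We claim that, in the product of any four consecutive factors $H_i$, the events of the two middle factors lie in one component. For notation, take $H_1H_2H_3H_4$, and let $Z$ be the set of events between $p_1$ and $p_4$. As $\langle v\rangle$ has one component, each event of $Z$ is joined by a path within $Z$ to an event comparable with one outside $Z$. By $(\dagger)$, it is thereby joined to $C_1$ or to $C_4$.

It remains to join $C_1$ to $C_4$. There are events before $p_1$ and after $p_4$, so the comparability graph of $\langle v\rangle$ has a path from some $x$ before $p_1$ to some $y$ after $p_4$ whose interior lies in $Z$.

- If the interior is non-empty, then $(\dagger)$ joins its first event to $C_1$ and its last event to $C_4$.
- Otherwise $x<y$. By $(\dagger)$, some $x'\in C_1$ is below $y$. Applying $(\dagger)$ at $p_4$ shows that $x'$ is below an event of $C_4$.

This proves the claim.

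By Lemma 2.2, the property in the claim depends only on the four profiles. Consider the profiles of members of $\mathcal P_d$ that have events. Let $\Lambda_k$ be the set of composable sequences of such profiles, leading from $m$ to $k$, in which any four consecutive terms have this property. It is a regular set. If it is non-empty, choose a typed regular expression for it that does not use $0$.

By Lemmas 3.2 and 5.1, for each profile $\kappa$ there is a connected $g_\kappa$ denoting the members of profile $\kappa$ of the languages $[\![e_c\cdot t]\!]$, where $t$ ranges over slices of arity at most $d$. Substitute $g_\kappa$ for $\kappa$ in the expression for $\Lambda_k$, multiply on the right by $e_c:k\to n$, and sum over $k\le d$. The resulting expression $f$ covers $v$.

The new loops of $f$ are cohesive. Indeed, let $U$ belong to one of them, arising from a non-empty sequence $\sigma$ of profiles. Since the expression does not use $0$, every power of $\sigma$ is a factor of a member of $\Lambda_k$. So any two consecutive factors of $U^{\mathbb Z}$ lie in one component, and $U^{\mathbb Z}$ is connected.

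*Words with any number of components.* By Lemmas 3.2 and 5.1, we may assume that every member of $[\![f]\!]$ has exactly one component. Put

$$g=(\Delta_m\otimes1_n)\cdot(1_m\otimes f\otimes1_n)\cdot(1_m\otimes\nabla_n),$$

$$e_{c+1}=\sum_{R:m\to n}\mathsf{tap}_R\cdot g^*\cdot(\mathsf{stop}^{\otimes m}\otimes1_n),$$

where $R$ ranges over wirings. The events of a member of $[\![g]\!]$ depend only on the first $m$ wires and feed only the last $n$, and all wires pass through. Any two members therefore commute, and $g^*$ is parallel.

If $v$ is $(c+1)$-light, then $\langle v|C\rangle\in[\![f]\!]$ for each component $C$. Taking $R=W(\langle v\rangle)$ and one iteration per component shows that $\langle v\rangle\in[\![e_{c+1}]\!]$. ∎

**Theorem 5.3.** A set of open pomsets of one type is denoted by a connected expression if and only if it is rational and recognisable. In particular, a pomset language is denoted by a connected expression if and only if it is recognisable and has bounded cut.

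*Proof.* One direction is Theorem 4.8(1). Conversely, let $\mathcal U$ be rational and recognisable. By Lemmas 3.2 and 5.2, $\mathcal U\subseteq[\![f]\!]$ for a flat connected $f$. Let $d$ bound the arities in $f$.

Relate $U,V\in\mathcal P_d$ of the same type if $AUB\in\mathcal U\Leftrightarrow AVB\in\mathcal U$ for all composable $A,B\in\mathcal P_d$. This congruence is finite because $\mathcal U$ is recognisable, and $\mathcal U$ is a union of its classes $\kappa$. By Lemma 5.1, the sum of the corresponding $f_\kappa$ denotes $\mathcal U$. The last statement follows from Lemma 3.3. ∎

Together with Theorem 4.8, this describes the connected part of the free model: connected expressions, ordered by $\vdash$ and taken up to provable equality, are exactly the rational recognisable languages, ordered by inclusion.

### 5.3 Safe Petri nets

A *safe net* is a finite labelled Petri net, with non-empty presets and a set of final markings, in which no reachable marking has two tokens on a place. Its language consists of the causal orders of its accepting firing sequences.

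We recall some trace theory [4]. Let $\Gamma$ be a finite set of letters, each with a label in $\Sigma$ and a non-empty set of *locations* in $[k]$. Two letters are *independent* if they share no location. The pomset $\mathrm{tr}(w)$ of $w\in\Gamma^*$ is generated by ordering occurrences that share a location as in $w$. A set $F\subseteq\Gamma^*$ is *closed* if it is invariant under swapping adjacent independent letters.

The languages of safe nets are exactly the sets $\mathrm{tr}(F)$ with $F$ regular and closed. For a net, $F$ is its set of accepting firing sequences, and the locations of a transition are its adjacent places [4]. The converse is Zielonka's theorem [26], since an asynchronous automaton is a safe net with one place per local state.

Represent $\gamma\in\Gamma$ by the step $k\to k$ in which all wires pass through, and whose event lies between the inputs and outputs at the locations of $\gamma$. With this substitution, $\mathsf{start}^{\otimes k}\cdot w\cdot\mathsf{stop}^{\otimes k}$ has value $\mathrm{tr}(w)$. Thus any regular expression for the accepting firing sequences of a net $\mathcal N$ gives an expression $e_{\mathcal N}$ for its language.

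**Theorem 5.4.** A pomset language is denoted by a synchronised expression if and only if it is the language of a safe net.

*Proof.* Let $F$ be regular and closed. We follow Ochmański [23]. The words that are lexicographically least up to swaps form a regular set $\mathrm{Lex}$, closed under factors [4], and $\mathrm{tr}(F\cap\mathrm{Lex})=\mathrm{tr}(F)$. If $F\neq\emptyset$, take a regular expression without $0$ for $F\cap\mathrm{Lex}$. Any word $w$ of one of its loops satisfies $ww\in\mathrm{Lex}$.

The letters of $w$ cannot be divided into two non-empty, mutually independent sets. Otherwise $ww$ would split into maximal runs taken alternately from these sets. Adjacent runs commute, so their first letters would strictly increase, although some first letter occurs twice. Hence in $\langle w\rangle^{\mathbb Z}$ each event precedes all events at least $|\Gamma|$ copies later. The resulting expression is therefore synchronised.

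Conversely, let $f:0\to0$ be flat and synchronised, with arities at most $d$, and let $U\in[\![f]\!]$. By Lemma 4.7(2), antichains of $U$ have size at most some fixed $s$, and every down-set $D$ has at most $r$ blocks in some word of $L(f)$ with value $U$. The successors outside $D$ of an event in $D$ are determined by its block and by the wires above it at the right end of that block. So $D$ has cut at most $c=r2^d$.

Consider the covering pairs $x\lessdot y$ with $x\in D$ and $y\notin D$. Their lower ends with a given successor set form an antichain, and the covers of each $x$ form an antichain too. So there are at most $cs^2$ such pairs.

Subdivide each covering pair of $U$ by a new point. In an antichain of the resulting poset, all the new points come from pairs that leave the down-set generated by their lower ends. Such an antichain thus has size at most $k=s+cs^2$. By Dilworth's theorem, $k$ maximal chains cover the subdivided poset. Their restrictions are $k$ chains of $U$ such that every event, and both ends of every covering pair, lie in one of them.

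Let $\Gamma$ contain all pairs of a label and a non-empty subset of $[k]$. Locate each event at the chains containing it. Any schedule of $U$ then spells a word $w$ with $\mathrm{tr}(w)=U$. So $F=\{w:\mathrm{tr}(w)\in[\![f]\!]\}$ satisfies $\mathrm{tr}(F)=[\![f]\!]$. This set is closed, and it is regular by Theorem 4.8(1). ∎

The expressions $e_{\mathcal N}$ need not be synchronised themselves, but completeness applies to them as well.

**Corollary 5.5.** Let $\mathcal N$ and $\mathcal N'$ be safe nets with languages $\mathcal U$ and $\mathcal U'$. Then

$$\mathcal U\subseteq\mathcal U'\iff{}\vdash e_{\mathcal N}\le e_{\mathcal N'},\qquad\mathcal U{\downarrow}\subseteq\mathcal U'{\downarrow}\iff{}\vdash_Xe_{\mathcal N}\le e_{\mathcal N'}.$$

*Proof.* The synchronised expression $f$ constructed above for $\mathcal N'$ denotes $\mathcal U'$. Since $F\cap\mathrm{Lex}\subseteq F$, (K) proves $f\le e_{\mathcal N'}$. Apply Theorem 4.8 to $e_{\mathcal N}$ and $f$. The reverse implications hold by soundness. ∎

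## 6 Discussion

Lodaya and Weil [20] characterised the series-rational languages as the recognisable series-parallel languages of bounded width, and Kappé et al. [13] gave a syntactic class of automata for them. Theorem 5.3 is a counterpart in which bounded cut takes the place of both series-parallel structure and bounded width. On series-rational expressions, our two systems prove the same inequalities as those of [18] and [14, 19]. Our proofs do not replace theirs, since our derivations may leave the series-parallel fragment. Moreover, [18] covers some non-recognisable parallel stars, which we allow only on the left of an inequality.

Connected iteration is due to Ochmański [23]. Our cohesive and synchronised loops are modelled on the globally cooperative and locally synchronised loops of message sequence charts; see [7]. Those settings have a fixed set of processes, and a linearisation determines its pomset. Neither holds here, which is why Lemmas 3.4 and 5.2 are needed. Other Kleene theorems treat safe nets using synchronisation operators [9], planar acyclic graphs [2], and subsumption-closed languages of interval orders [5].

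The rank of a schedule goes back to Hashiguchi [10]. Our derivatives adapt the list-valued reordering derivatives that Maarand and Uustalu [21] defined for traces. We add wires, and we derive the correctness of the construction from the axioms. The bookkeeping in Lemma 3.4 resembles the decision procedures of Jategaonkar and Meyer [12] for safe nets and of Brunet, Pous and Struth [3] for CKA. Corollary 4.9 is not new for those classes.

The term "slice" comes from de Oliveira Oliveira [24], whose saturated slice automata play a role similar to $L^{(r)}$. His wires are single edges, whereas ours merge and so permit unbounded antichains. Theorem 5.4 combines Lemma 4.7 with known techniques: Ochmański's normal forms, and the passage from pomsets to nets through Zielonka's theorem used by Kuske and Morin [17]. The algebra of single posets is Mimram's [22]. Kleene algebras with a monoidal product also appear in the work of Bonchi, Di Giorgio and Di Lavore [1], with a relational semantics.

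## 7 Further work

Our proofs give no useful complexity bound. It would be interesting to know the cost of deciding inclusion into a connected expression, and the size of the expressions in Theorem 5.3.

Higher-dimensional automata observe only interval orders [5]. A natural candidate axiom for this semantics is $1_2\le\mathsf{pass}+\mathsf{swap}\cdot\mathsf{pass}\cdot\mathsf{swap}$. We leave open whether it is complete for synchronised expressions.

Finally, applications to programs and networks, as envisaged in [13], require tests. Wires would let a test be attached to the threads that can observe it.

## A Proofs of auxiliary lemmas

**Proof of Lemma 2.2.** The case of $\otimes$ is immediate. For a product $U_1\cdots U_k$, form the *shape graph*. Its vertices are the pairs $(i,\sigma)$ with $\sigma$ a shape of $U_i$. Vertices $(i,\sigma)$ and $(j,\tau)$ with $i<j$ are adjacent if (1) holds for some member of $\sigma$ and some member of $\tau$. This graph depends only on the profiles.

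If two vertices are adjacent, then every component with the first shape contains an event comparable with an event of every component with the second. Different components of one factor contain no comparable events. So each connected part of the graph with at least two vertices yields one component of the product, while components at isolated vertices stay as they are.

This proves the claim about four factors. It also determines the shapes of $U\cdot V$, after transporting the sets $S_x$ and $T_x$ along $W(U)$ and $W(V)$. If both factors have events, the product has one component exactly when the graph is connected. Otherwise, its components are those of the factor with events, if any. ∎

**Decidability of Definition 2.5.** By Lemma 2.2, the finite set of profiles occurring in $[\![e]\!]$ is computable by induction on $e$. Profiles determine whether there is exactly one component and whether two open pomsets commute. The powers of $W(U)$ are ultimately periodic, so (1) decides from the profile whether $U$ is synchronised. Finally, an open pomset $U$ with events is cohesive exactly when the shape graph of $U^{\mathbb Z}$ is connected. By the same periodicity, this is an MSO statement about $(\mathbb Z,<)$, and hence decidable. ∎

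**Proof of Lemma 2.7.** The symmetric monoidal laws and (B) present the category of finite relations; see [22]. So every wiring is denoted by an expression, and all true equations between wirings are provable.

For $e,f:m\to n$, put $e\boxplus f=\Delta_m\cdot(e\otimes f)\cdot\nabla_n$. By (M) and the equations between wirings, $\boxplus$ is associative and commutative, it is union on wirings, and

$$R\cdot(e\boxplus f)\cdot R'=ReR'\boxplus RfR'$$

for wirings $R,R'$. Similarly, $1_k\otimes a$ is the $\boxplus$-sum of the identity on the first $k$ wires and of $a$ on the last wire.

By (M), an expression without $0$, $+$ and $*$ that has one letter $a$ can be written $R\cdot(1_k\otimes a)\cdot R'$. It therefore equals $W_0\boxplus SaT$ for wirings $W_0$, $S:m\to1$ and $T:1\to n$. Axiom (T) says that $a=a\boxplus1_1$, so the expression also equals

$$(W_0\cup ST)\boxplus SaT.$$

The three wirings here are $W(U)$, $S_x$ and $T_x$ for the denoted step $U$ and its event $x$. This normal form depends only on $U$, and it exists for every step.

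Compose (X) with $\mathsf{start}\otimes1_1$ on the left and $1_1\otimes\mathsf{stop}$ on the right. This gives $\vdash_X1_1\le\mathsf{stop}\cdot\mathsf{start}$. Every wiring is a $\boxplus$-sum of single wires, so $R\supseteq R'$ implies $\vdash_XR\le R'$. If $U\sqsubseteq V$, then each wiring in the normal form of $U$ contains the corresponding wiring of $V$. Monotonicity gives $\vdash_XU\le V$. ∎
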